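\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand\refname{References and Notes}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\tv}{d_{TV}}
\newcommand{\kl}{d_{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ts}{\theta^{\star}}

\begin{document}
\title{Sharp Robustness of the Conditional Randomization Rank Test\\ Under Data Reuse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case type 1 error of the Conditional Randomization Rank Test (CRRT) when the conditional distribution of $X|Z$ is estimated, possibly from the data being tested. We first give an exact formula, valid for every level, every number of pseudo variables and every estimator. We then consider a smooth $d$-parameter model for $X|Z$, with $n$ labeled and $N$ unlabeled observations. Existing guarantees bound the excess type 1 error by a multiple of $\sqrt{nd/N}$, and so require $N\gg nd$. We show that one noisy gradient step on the labeled data lowers the excess to a multiple of $\sqrt{nd(n+d)}/N$, for all test statistics and all response distributions. For $d\le n$, it is therefore enough that $N\gg n\sqrt d$. In the Gaussian linear model no estimator improves on this rate, for any $n$, $N$ and $d$, and we also find the sharp asymptotic constant.
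\end{abstract}

\section{Introduction}
Let $X\in\R$ be a covariate of interest, $Y$ a response and $Z$ a vector of controlling variables. This paper concerns tests of
\begin{equation}
H_0: Y\perp X|Z .
\end{equation}
The Conditional Randomization Test (CRT) of \cite{CFJL} compares the $n$ observed values of $X$ with $b$ pseudo vectors drawn from the distribution of $X|Z$. The CRRT of Zhong, Kuffner and Lahiri \cite{ZKL} allows the $b+1$ statistics to be computed jointly. Both tests are valid when the distribution of $X|Z$ is known.

In applications this distribution is estimated. If the estimate does not use the test data, Theorem 2 of \cite{ZKL}, which extends \cite{BWBS}, bounds the excess type 1 error by the total variation distance between the true and the estimated $n$-sample distributions. For a $d$-parameter model fitted on $N$ unlabeled observations, this distance is of order $\sqrt{nd/N}$. The resulting requirement is $N\gg nd$ (\cite{BWBS}, \cite{NCDK}); Example 1 of \cite{ZKL} asks for $N\gg nd^2\log d$. The remarks and the discussion in \cite{ZKL} leave open what can be proved when the test data are reused in the estimate. We show that suitable reuse improves the guarantee, and we find by how much.

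\subsection{Our contributions}
Put $\rho=\sqrt{nd(n+d)}$. Since $nd/\rho\ge\sqrt{\min(n,d)/2}$, the condition $N\gg\rho$ is weaker than $N\gg nd$ by a factor of order $\sqrt{\min(n,d)}$.
\begin{itemize}
\item Theorem \ref{exact} gives the exact worst-case type 1 error of the CRRT, with no assumption on how the sampling distribution depends on the data.
\item Theorems \ref{up1} and \ref{up2} are the main results. In a smooth model that can be learned at the parametric rate, an explicit estimator has excess type 1 error at most $C\rho/N$. The bound is non-asymptotic. It is uniform in $b$, the level, the statistic and the distribution of $Y|Z$.
\item Theorem \ref{low1} shows that $\min(1,\rho/N)$ is the minimax rate in the Gaussian linear model for all $n,N,d$, and that $\sqrt{nd/N}$ cannot be improved without reuse. Theorem \ref{low2} shows that the threshold $n\sqrt d$ is also necessary in logistic regression and related models.
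\item Theorem \ref{ols} treats plain reuse, namely least squares on the pooled sample. It computes the worst-case error exactly and shows that it is asymptotically minimax, including the constant.
\end{itemize}

\subsection{Related Work}
Berrett, Wang, Barber and Samworth \cite{BWBS} proved the total variation bound for the CRT, and showed that it is tight for large $b$ and the worst level. The paper \cite{ZKL} added bounds in terms of observed Kullback--Leibler divergences. The recent work \cite{ZCL} extends the total variation bound to heterogeneous data, with the test data held out. Sharper guarantees are known for particular statistics (\cite{LL}, \cite{NCDK}, \cite{RMAG}). In particular, \cite{NCDK} allows in-sample fitting for the distilled CRT when $\E[Y|Z]$ is estimated well. We restrict neither the statistic nor $Y|Z$.

Theorem \ref{exact} builds on familiar ideas. For a fixed sampling distribution, the optimality of likelihood ratio ranks goes back to Hope \cite{Hope}, and their rejection probability is computed in the proof of Theorem 5 of \cite{ZKL}. Bounding the excess by a distance to exchangeability is an idea we take from \cite{BJ}. See \cite{BR} for other guarantees without joint exchangeability.

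Conditioning on a randomly perturbed estimator is the basis of approximate co-sufficient sampling (\cite{BJ}; see also \cite{BBBJ}). Our estimator is inspired by it, but we sample from the fitted model itself. The ratio $n\sqrt d/N$ has appeared in finite de Finetti theorems (\cite{Stam}; see also \cite{DF}) and in sample amplification (\cite{AGHSV}). Our Gaussian lower bound resembles the Bayesian lower bounds of \cite{AGHSV}.

\subsection{Paper Outline}
Section \ref{sec:exact} gives the exact type 1 error. Section \ref{sec:robust} contains the upper and lower bounds for estimated models. Section \ref{sec:connect} relates them to other tests, and Section \ref{sec:discuss} states their limits. Proofs are in the appendix.

\subsection{Notation}
The labeled sample $(y,z,x)$ consists of $n$ i.i.d.\ rows, and $z_{[i]}$ is the $i$th row of $z$. The unlabeled sample consists of $N$ further independent copies of $(X,Z)$. We write $\Law$ for a law, $\mathcal W_2$ for the quadratic Wasserstein distance, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. The positive constants $C,c$ depend only on the constants in the assumptions. We often use $\rho\ge\max(n,d)$ and $\rho\ge d\sqrt n$.

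\section{Exact Type 1 Error of the CRRT}\label{sec:exact}
Let $\tilde x=(x^{(0)},x^{(1)},\ldots,x^{(b)})$, where $x^{(0)}=x$ and the other columns are pseudo vectors. Let $w$ be the side information available to the statistic. In \cite{ZKL} it is $w=(y,z)$. We also allow $w$ to contain the fitted model, as statistics based on residuals require. A function $T(w,\tilde x)=(T_0,\ldots,T_b)$ is \emph{$X$-symmetric} if permuting the columns of $\tilde x$ permutes the entries of $T$ in the same way. Put
$$\lambda=\lfloor(b+1)\alpha\rfloor,\qquad \alpha_b=\frac{\lambda}{b+1}\le\alpha,\qquad a_b=\min(\alpha_b,1-\alpha_b),$$
and assume $1\le\lambda\le b$. The CRRT rejects when $T_0$ is among the $\lambda$ largest entries of $T$. We break ties at random. The rule of \cite{ZKL} breaks them against rejection, so our upper bounds apply to it. So do our lower bounds when the columns are almost surely distinct, since ties can then be broken by lexicographic order. The \emph{worst-case excess} is
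$$\Ex(w)=\sup_{T\ X\text{-symmetric}}\PP(\text{the CRRT rejects})-\alpha_b .$$
Enlarging $w$ can only increase it.

Let $P=\Law(w,\tilde x)$. We assume only that $P$ is invariant under permutations of $x^{(1)},\ldots,x^{(b)}$. Let $P_k$ be the law obtained by swapping columns $0$ and $k$, and define
$$\bar P=\frac1{b+1}\sum_{k=0}^bP_k,\qquad \pi_k=\frac1{b+1}\frac{dP_k}{d\bar P},\qquad \delta(w)=\tv\big(\Law(w,x),\Law(w,x^{(1)})\big).$$
Thus $\pi_k$ is the posterior probability that column $k$ is the real one after a random shuffle.

\begin{theorem}\label{exact}
(Exact Type 1 Error.)
\begin{enumerate}
\item[(a)] $\alpha_b+\Ex(w)=\E[\text{sum of the $\lambda$ largest of }\pi_0,\ldots,\pi_b]$, and $T_k=\pi_k$ attains it.
\item[(b)] $\frac12a_b\,\delta(w)\le a_b\,\tv(P,\bar P)\le\Ex(w)\le\tv(P,\bar P)$.
\item[(c)] Suppose that, given $(w,x)$, the pseudo vectors are i.i.d.\ from a law $Q_w$ determined by $w$. Let $\beta_w(t)$ be the largest power of a level $t$ test of $Q_w$ against $\Law(x|w)$, and let $U\sim\mathrm{Beta}(\lambda,b+1-\lambda)$ be independent of $w$. Then
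$$\alpha_b+\Ex(w)=\E\beta_w(U)\qquad\text{and}\qquad \Ex(w)\le\delta(w).$$
\end{enumerate}
\end{theorem}

Under $H_0$, with $w=(y,z)$ and a fixed sampling distribution, part (c) recovers the validity theorem and the total variation bound of \cite{ZKL}. Part (b) shows that the latter is tight up to the factor $a_b/2$ for every finite $b$. When $w$ contains an estimate that uses $x$, the estimate has to be close to the law of $x$ \emph{given the estimate}, and this can be easier than being close to the truth.

\section{Robustness of the CRRT Under Data Reuse}\label{sec:robust}
Assume from now on that $H_0$ holds and that $X|Z$ has density $q_{\ts}(\cdot|Z)$ in a family $\{q_\theta:\theta\in\Theta\subseteq\R^d\}$. The distribution of $Z$ is unknown. Given an estimator $\hat\theta$, the entries $x_i^{(k)}$ are drawn independently from $q_{\hat\theta}(\cdot|z_{[i]})$. Whenever an estimator is undefined or leaves $\Theta$, any default rule may be used.

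Let $P_\theta$ be the law of $(X,Z)$ when $Z$ has its true distribution and $X|Z\sim q_\theta$. Write $\E_\theta$ for its expectation, and put
$$s_\theta=\nabla_\theta\log q_\theta,\qquad B_\theta=\frac{\nabla_\theta^2q_\theta}{q_\theta},\qquad \FI(\theta)=\E_\theta s_\theta s_\theta^T,\qquad S_\theta=\sum_{i=1}^ns_\theta(x_i,z_{[i]}).$$
Fix $L\ge1$, and let $\mathcal B$ be the closed ball of radius $1/L$ around $\ts$.

\medskip\noindent{\bf (A1)} The density $q_\theta$ is positive and $C^2$ in $\theta$ on a neighborhood of $\mathcal B$. For $\theta,\theta'\in\mathcal B$ and $0\preceq M\preceq I$, we have $\E_\theta s_\theta=0$, $\E_\theta B_\theta=0$, $\FI(\theta)\preceq LI$, and
$$\E_\theta[\tr(MB_\theta)]^2\le Ld^2,\qquad|\E_\theta s_{\theta'}|\le L|\theta-\theta'|,\qquad \E_\theta|s_{\theta'}-s_\theta|^2\le Ld|\theta-\theta'|^2 .$$

Given a pilot estimator $\hat\theta_0$ and a matrix $\Sigma$ approximating its covariance, we take one noisy gradient step on the labeled log-likelihood:
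\begin{equation}\label{step}
\hat\theta=\hat\theta_0+4\Sigma S_{\hat\theta_0}+(3\Sigma)^{1/2}g,\qquad g\sim\Nor(0,I_d)\text{ independent of all data.}
\end{equation}
The step size $4\Sigma$ equals the combined covariance of the pilot error and the noise. With this choice, conditioning on $\hat\theta$ tilts the law of $x$ from $q_{\ts}$ to approximately $q_{\hat\theta}$.

\begin{theorem}\label{up1}
(Type 1 Error Upper Bound 1.) Assume (A1). Let $\hat\theta_0$ be independent of the labeled sample, and let $\Sigma$ be nonrandom with $\sigma^2I/L\preceq\Sigma\preceq\sigma^2I$ for some $\sigma>0$. Put $\varepsilon=\mathcal W_2(\Law(\hat\theta_0-\ts),\Nor(0,\Sigma))$. Then, for all $b$ and $\alpha$, the estimator (\ref{step}) satisfies
$$\Ex(y,z,\hat\theta)\le C\big(\sigma^2\rho+\sqrt n\,\varepsilon\big).$$
\end{theorem}

The earlier bound is $\sqrt n$ times the size of the pilot error. Here $\sqrt n$ multiplies only the \emph{non-Gaussianity} of that error. The next assumption yields a pilot with $\varepsilon$ of order $d/N$. Write $\FI^\star=\FI(\ts)$.

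\medskip\noindent{\bf (A2)} We have $\FI^\star\succeq I/L$. For $\theta\in\mathcal B$ and $|u|=1$, with expectations under $P_{\ts}$,
$$\E(u^Ts_\theta)^4\le L,\qquad|\E s_\theta+\FI^\star(\theta-\ts)|\le L|\theta-\ts|^2,\qquad\|\mathrm{Cov}(s_\theta)-\FI^\star\|\le L|\theta-\ts| .$$
From the first $m_1=\lfloor N/2\rfloor$ unlabeled observations one can compute $\hat\theta_1$ and a symmetric matrix $J$ with
$$\E\min(1,|\hat\theta_1-\ts|^2)+\E\min(1,\|J-\FI^\star\|^2)\le Ld/m_1 .$$

Let $\bar s$ be the average of $s_{\hat\theta_1}$ over the other $m_2=N-m_1$ unlabeled observations, and set
\begin{equation}\label{pilot}
\hat\theta_0=\hat\theta_1+J^{-1}\bar s,\qquad\Sigma=J^{-1}/m_2 .
\end{equation}

\begin{theorem}\label{up2}
(Type 1 Error Upper Bound 2.) Assume (A1) and (A2), and define $\hat\theta$ by (\ref{step}) and (\ref{pilot}). For all $n,N,d,b,\alpha$, all distributions of $Y|Z$ and all $X$-symmetric functions $T(y,z,\hat\theta,\tilde x)$,
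$$\PP(\text{the CRRT rejects})\le\alpha+C\,\frac{\sqrt{nd(n+d)}}{N},$$
where $C$ depends only on $L$.
\end{theorem}

\begin{example}\label{glm}
(Generalized Linear Models.) Let $q_\theta(x|z)=\exp\{xz^T\theta-A(z^T\theta)\}$ with respect to a base measure. Suppose that $A''>0$ and that $A'',A''',A''''$ are bounded on $\R$. This covers logistic, binomial and unit variance Gaussian regression. Let $\E ZZ^T=I_d$, let $u^TZ$ have sub-Gaussian norm at most $K_0$ for all unit vectors $u$, and let $|\ts|\le R$ with $R\ge1$. Then (A1) and (A2) hold with $L$ depending only on $(A,K_0,R)$; see Appendix \ref{app:glm}. In the Gaussian case $L$ does not depend on $R$.
\end{example}

\noindent{\bf Remark:}
\begin{itemize}
\item The probability in Theorem \ref{up2} averages over both samples and $g$. The statistic may use $\hat\theta$, but not $\hat\theta_0$ or $g$ separately.
\item The proof shows that $|\hat\theta-\ts|=O_p(\sqrt{d/N})$ when $\rho/N\to0$. The step therefore preserves the estimation rate.
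\end{itemize}

We turn to lower bounds. In the next two theorems $Y$ is independent of $(X,Z)$, and an estimator is any function of both samples and of auxiliary randomness.

\begin{theorem}\label{low1}
(Type 1 Error Lower Bound 1.) Let $X|Z\sim\Nor(Z^T\ts,1)$, with $Z$ as in Example \ref{glm}. The following hold for all $n,N,d,b,\alpha$.
\begin{enumerate}
\item[(a)] Every estimator satisfies $\sup_{\ts\in\R^d}\Ex(y,z)\ge c\,a_b\min(1,\rho/N)$.
\item[(b)] Every estimator that does not use $x$ satisfies $\sup_{\ts\in\R^d}\Ex(y,z,\hat\theta)\ge c\,a_b\min(1,\sqrt{nd/N})$.
\end{enumerate}
\end{theorem}

For fixed $\alpha$, Theorems \ref{up2} and \ref{low1}(a) show that the minimax excess in this model is of order $\min(1,\rho/N)$, whether or not the statistic can use $\hat\theta$. Part (b) shows that reuse is needed to reach this rate when it can. The threshold is not special to the Gaussian model.

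\begin{theorem}\label{low2}
(Type 1 Error Lower Bound 2.) Fix $\alpha$ and $(A,K_0,R)$ as in Example \ref{glm}. There is $c_0>0$ such that, if $d\le c_0n$ and $n\sqrt d/(n+N)\to\infty$, then every estimator with $|\hat\theta|\le2R$ satisfies
$$\sup_{|\ts|\le R}\ \big(\alpha_b+\Ex(y,z)\big)\to1 .$$
\end{theorem}

In the Gaussian linear model no added noise is needed. Treat the pooled $(n+N)\times d$ design matrix $\mathbf Z$ as fixed and of rank $d$, and put $H=z(\mathbf Z^T\mathbf Z)^{-1}z^T$.

\begin{theorem}\label{ols}
(Pooled Least Squares.) Let $X|Z\sim\Nor(Z^T\ts,1)$, and let $\hat\theta$ be the least squares estimator on the pooled sample. Let $U$ be as in Theorem \ref{exact}.
\begin{enumerate}
\item[(a)] We have $\alpha_b+\Ex(y,z,\hat\theta)=\E\beta_H(U)$, where $\beta_H(t)$ is the largest power of a level $t$ test of $\Nor(0,I)$ against $\Nor(0,I-H)$. Moreover,
$$\tfrac{1}{200}a_b\min(1,\|H\|_F)\le\Ex(y,z,\hat\theta)\le\tfrac32\|H\|_F .$$
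If $N=0$, the worst-case type 1 error equals $1$.
\item[(b)] Fix $b$ and $\alpha$, and let $\|H\|\to0$ and $\|H\|_F\to\kappa\in(0,\infty)$. Then
$$\alpha_b+\Ex(y,z,\hat\theta)\to\Psi(\kappa):=\E\,\Phi\big(\Phi^{-1}(U)+\kappa/\sqrt2\big).$$
When $Y$ is independent of $X$, every estimator has $\liminf\sup_{\ts}(\alpha_b+\Ex(y,z))\ge\Psi(\kappa)$.
\end{enumerate}
\end{theorem}

For a design as in Example \ref{glm} with $d\to\infty$, $d=o(n)$ and $n\sqrt d/N\to\kappa$, the $d$ nonzero eigenvalues of $H$ are $(1+o_p(1))n/N$. The conditions of part (b) then hold in probability.

\section{Connections Among Tests Based on Conditional Sampling}\label{sec:connect}
\noindent{\bf $\bullet$ The CRT.} The CRT is the case where $T_k$ depends only on $w$ and $x^{(k)}$, so all our upper bounds apply to it. The lower bounds in Theorems \ref{low1}(b), \ref{low2} and \ref{ols} are attained by statistics of this form.

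\medskip\noindent{\bf $\bullet$ Conditional permutation tests.} The tests in \cite{BWBS} and \cite[Section 4]{ZKL} sample from $Q_w$ conditioned on the order statistics of $x$. Let $w'$ consist of $w$ and any such function of $x$. Conditional level $t$ tests combine into a level $t$ test of $Q_w$, so $\E[\beta_{w'}(t)|w]\le\beta_w(t)$. By Theorem \ref{exact}(c), conditioning never increases the worst-case error, for any $b$ and $\alpha$.

\medskip\noindent{\bf $\bullet$ Co-sufficient sampling.} Conditioning on an exact or approximate sufficient statistic (\cite{HJ}, \cite{BJ}, \cite{BBBJ}) can give validity with no unlabeled data. Those methods replace the fitted model by a law under which the entries are dependent. Theorems \ref{low1}--\ref{ols} concern sampling from the fitted model and do not restrict them.

\section{Discussions}\label{sec:discuss}
The CRRT with a fitted $d$-parameter model can be made valid for all statistics once $N\gg\sqrt{nd(n+d)}$. We have shown that this is optimal in the Gaussian linear model in every regime. For the other models of Example \ref{glm} we have shown that the threshold is optimal only when $d\le c_0n$. We have not analyzed the plain pooled maximum likelihood estimator outside the Gaussian model, sparse models with $d>N$, or power. The constants $C,c$ are not optimized.

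\appendix
\bigskip\noindent\textbf{\Large Appendix}

\medskip\noindent We use the following published results.
\begin{itemize}
\item[(F1)] \cite{Tal}: $\mathcal W_2^2(\pi,\Nor(a,\Gamma))\le2\|\Gamma\|\,\kl(\pi,\Nor(a,\Gamma))$ for every law $\pi$.
\item[(F2)] \cite[Theorem 1]{Bon}: if $\xi_j\in\R^d$ are i.i.d., centered, with identity covariance and finite fourth moment, then $\mathcal W_2(\Law(m^{-1/2}\sum_{j\le m}\xi_j),\Nor(0,I))\le14\,d^{1/4}\|\E\,\xi_1\xi_1^T|\xi_1|^2\|_F^{1/2}/\sqrt m$.
\item[(F3)] \cite[Theorem 1.1]{DMR}: if $I+K\succ0$, then $\tv(\Nor(0,I),\Nor(0,I+K))$ lies between $\frac1{100}\min(1,\|K\|_F)$ and $\frac32\min(1,\|K\|_F)$.
\item[(F4)] \cite{And}: if $D$ is convex and symmetric and $\Gamma'\succeq\Gamma$, then $\Nor(a,\Gamma')(D)\le\Nor(0,\Gamma)(D)$ for all $a$.
\item[(F5)] \cite[Remark 5.40]{Ver}: if $v_j\in\R^d$ are i.i.d.\ with bounded sub-Gaussian norm, then with probability at least $1-2e^{-t^2}$, $\|m^{-1}\sum_{j\le m}v_jv_j^T-\E v_1v_1^T\|\le C\max(\eta,\eta^2)$, where $\eta=(\sqrt d+t)/\sqrt m$.
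\end{itemize}

\section{Supplementary Analysis on Example \ref{glm}}\label{app:glm}
Here $s_\theta=Z(X-A'(Z^T\theta))$ and $B_\theta=\{(X-A'(Z^T\theta))^2-A''(Z^T\theta)\}ZZ^T$. The conditional central moments of $X$ up to order four are bounded, and $\E|Z|^4\le Cd^2$. Also $s_{\theta'}-s_\theta=Z(A'(Z^T\theta)-A'(Z^T\theta'))$, and $A'$, $A''$ are Lipschitz. Hence (A1) and the three moment inequalities in (A2) follow from Taylor's formula and H\"older's inequality.

Next we claim that for $m\ge Cd$ independent copies $Z_j$, with probability at least $1-e^{-cm}$,
\begin{equation}\label{rsc}
\frac1m\sum_{j\le m}A''(Z_j^T\theta)Z_jZ_j^T\succeq cI\qquad\text{for all }|\theta|\le2R .
\end{equation}
By the Paley--Zygmund and Chebyshev inequalities, there are constants $c_1,R'$ such that every set $\{|u^TZ|\ge\frac12,\ |\theta^TZ|\le R'\}$ with $|u|=1$, $|\theta|\le2R$ has probability at least $c_1$. These sets form a class of VC dimension $O(d)$. So all their empirical frequencies are at least $c_1/2$, with the stated probability. Since $A''$ is bounded below on $[-R',R']$, (\ref{rsc}) follows. The same argument gives $\FI^\star\succeq cI$.

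The last condition in (A2) is trivial if $m_1<Cd$. Otherwise split the $m_1$ observations in half. Let $\hat\theta_1$ be the maximum likelihood estimator on the first half, and let $\bar s^\star$ be the average score at $\ts$ there. If (\ref{rsc}) holds and $|\bar s^\star|<c/2$, concavity gives $|\hat\theta_1-\ts|\le2|\bar s^\star|/c$. Since $\E|\bar s^\star|^2\le Cd/m_1$, the bound for $\hat\theta_1$ follows. Let $J$ be the average of $A''(Z_j^T\hat\theta_1)Z_jZ_j^T$ over the second half. By (F5), $\E\|J-\FI(\hat\theta_1)\|^2\le Cd/m_1$, and $\|\FI(\hat\theta_1)-\FI^\star\|\le C|\hat\theta_1-\ts|$. If $A''$ is constant, (\ref{rsc}) does not involve $\theta$, and no constant depends on $R$.

\section{Proofs}
\begin{proof}[\bf Proof of Theorem \ref{exact}]
The law $\bar P$ is invariant under all column permutations. Choose a version of $\pi_0$ that is symmetric in columns $1,\ldots,b$, and obtain $\pi_k$ from it by swapping columns $0$ and $k$. Then $(\pi_k)$ is $X$-symmetric and $\sum_k\pi_k=1$ almost surely.

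Given $T$, let $\phi_k(w,\tilde x)$ be the probability, over the tie-breaking, that $T_k$ is among the $\lambda$ largest. Then $(\phi_k)$ is $X$-symmetric, $0\le\phi_k\le1$ and $\sum_k\phi_k=\lambda$. So $\phi_0$ has mean $\alpha_b$ under any law $P'$ with exchangeable columns given $w$, and
\begin{equation}\label{exch}
\Ex(w)\le\tv(P,P')\qquad\text{for every such }P'.
\end{equation}

(a) By symmetry, $\E_P\phi_0=(b+1)\E_{\bar P}[\pi_0\phi_0]=\E_{\bar P}\sum_k\pi_k\phi_k$. The sum is at most the sum of the $\lambda$ largest $\pi_k$, with equality when $T_k=\pi_k$. That function is symmetric in the columns, so it has the same mean under $P$ and $\bar P$.

(b) Let $D_j$ be the sum of the $j$ largest of the numbers $\pi_k-1/(b+1)$, so that $\Ex(w)=\E_{\bar P}D_\lambda$. The sequence $D_j$ is concave and vanishes at $j=0$ and $j=b+1$. Its maximum is $D=\sum_k(\pi_k-1/(b+1))_+$. Hence $a_bD\le D_\lambda\le D$, and
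$$\E_{\bar P}D=\E_{\bar P}(dP/d\bar P-1)_+=\tv(P,\bar P).$$
Under $\bar P$, the pair $(w,x^{(0)})$ has law $\{\Law(w,x)+b\Law(w,x^{(1)})\}/(b+1)$. Thus $\tv(P,\bar P)\ge b\,\delta(w)/(b+1)\ge\delta(w)/2$.

(c) Replacing $x$ by a fresh draw from $Q_w$ and using (\ref{exch}) gives $\Ex(w)\le\delta(w)$. Now condition on $w$, and let $r\in[0,\infty]$ be the likelihood ratio of $\Law(x|w)$ to $Q_w$. Then $\pi_k$ is proportional to $r(x^{(k)})$, with all the mass on a column where $r=\infty$ if there is one. So ranking by $r$ is optimal. With i.i.d.\ uniform variables $u_k$, put
$$V_k=Q_w\big(r>r(x^{(k)})\big)+u_k\,Q_w\big(r=r(x^{(k)})\big).$$
The $V_k$ are independent, and $V_1,\ldots,V_b$ are uniform. By the Neyman--Pearson lemma, $V_0$ has distribution function $\beta_w$. The test rejects when $V_0$ is below the $\lambda$th smallest of $V_1,\ldots,V_b$, which has the law of $U$.
\end{proof}

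Write $\omega=(x,z)$ for the labeled covariates. If (A1) holds on all of $\R^d$, independence and the fundamental theorem of calculus give
\begin{equation}\label{basic}
\E_\theta|S_{\theta'}-S_\theta|^2\le Cn(n+d)|\theta-\theta'|^2,\qquad\tv(P_\theta^n,P_{\theta'}^n)\le\tfrac12\sqrt{Ln}\,|\theta-\theta'| .
\end{equation}
The key lemma says that a noisy score is almost a posterior draw of a Gaussian perturbation of the parameter.

\begin{lemma}\label{key}
Suppose that (A1) holds with $\R^d$ in place of $\mathcal B$. Let $\theta\in\R^d$ and $0\prec\Sigma\preceq\sigma^2I$. The following two laws of $(\omega,h)$ are within total variation distance $C\sigma^2\rho$:
$$\text{(i)}\ \ \omega\sim P_\theta^n,\ \ h|\omega\sim\Nor(\Sigma S_\theta,\Sigma);\qquad\qquad\text{(ii)}\ \ h\sim\Nor(0,\Sigma),\ \ \omega|h\sim P_{\theta+h}^n .$$
\end{lemma}

\begin{proof}
Let $\omega\sim P_\theta^n$, and put $h_t=t\Sigma S_\theta+\Sigma^{1/2}\xi_t$, where $\xi$ is an independent standard Brownian motion. Let $\ell$ be the log-likelihood of $\omega$, and define
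$$\Lambda_t=\exp\big\{\ell(\theta+h_t)-\ell(\theta)-S_\theta^Th_t+\tfrac t2S_\theta^T\Sigma S_\theta\big\}.$$
Comparing densities shows that reweighting the law of $(\omega,h_t)$ by $\Lambda_t$ gives law (ii) with $t\Sigma$ in place of $\Sigma$. So we must bound $\E|\Lambda_1-1|$. By It\^o's formula,
$$d\Lambda_t=\Lambda_t\big(\Delta_t^T\Sigma^{1/2}d\xi_t+V_t\,dt\big),\qquad\Delta_t=S_{\theta+h_t}-S_\theta,$$
where, with all terms evaluated at $\theta+h_t$,
$$2V_t=\tr\Sigma(\nabla^2\ell+\nabla\ell\nabla\ell^T)=\sum_i\tr(\Sigma B(\omega_i))+\sum_{i\ne j}s(\omega_i)^T\Sigma s(\omega_j).$$
Under the reweighted law, and given $h_t$, the $\omega_i$ are i.i.d.\ from $P_{\theta+h_t}$. The terms indexed by distinct points $i$ and distinct unordered pairs $\{i,j\}$ are then centered and orthogonal. So (A1) and (\ref{basic}) give, for $t\le1$,
\begin{align*}
\E[\Lambda_tV_t^2]&\le\tfrac14\sigma^4(Lnd^2+2L^2n^2d)\le\eta^2,\\
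\E[\Lambda_t\Delta_t^T\Sigma\Delta_t]&\le C\sigma^2n(n+d)\tr(t\Sigma)\le\eta^2,
\end{align*}
with $\eta=C\sigma^2\rho$.

Let $f(r)=(r-1)^2/(r+1)$. Since $f'(r)=(r-1)(r+3)/(r+1)^2$ and $f''(r)=8/(r+1)^3$, we have $rf'(r)^2\le9f(r)$ and $r^2f''(r)/2\le r$ for $r\ge0$. Put $F=\sup_{t\le1}\E f(\Lambda_t)$, which is at most $2$. Apply It\^o's formula to $f(\Lambda_t)$, stop the local martingale, and use Fatou's lemma and the Cauchy--Schwarz inequality:
$$F\le\int_0^1\E\big[\Lambda_t|f'(\Lambda_t)||V_t|+\Lambda_t\Delta_t^T\Sigma\Delta_t\big]dt\le3\eta\sqrt F+\eta^2 .$$
Hence $\sqrt F\le4\eta$. Finally, $\E|\Lambda_1-1|\le\{F\,\E(\Lambda_1+1)\}^{1/2}=\sqrt{2F}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{up1}]
We may assume $\sigma^2\rho\le1$ and $\sqrt n\,\varepsilon\le1$. In particular $\sigma^2(n+d)\le2$. Put $\zeta=\hat\theta_0-\ts$, so that $(\E|\zeta|^2)^{1/2}\le\sigma\sqrt d+\varepsilon$. In Steps 1--4 we suppose that (A1) holds on all of $\R^d$. Splitting the noise in (\ref{step}) into two independent parts, we can write
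$$v:=\hat\theta-\ts=\zeta'+h/2,\qquad\zeta'=\zeta+\Sigma^{1/2}g_1,\qquad h=8\Sigma S_{\hat\theta_0}+(8\Sigma)^{1/2}g_2 .$$
We change the law of $(\omega,v)$ in four steps and add the total variation costs.

\emph{Step 1.} Replace $S_{\hat\theta_0}$ by $S_{\ts}$ in $h$. Given $(\omega,\zeta,g_1)$, this shifts a Gaussian vector. Since $\zeta$ is independent of $\omega$, (\ref{basic}) bounds the cost by
$$C\sigma\,\E|S_{\hat\theta_0}-S_{\ts}|\le C\sigma\sqrt{n(n+d)}\,(\sigma\sqrt d+\varepsilon)\le C(\sigma^2\rho+\sqrt n\,\varepsilon).$$
Now $(\omega,h)$ is independent of $\zeta'$.

\emph{Step 2.} By Lemma \ref{key} with $8\Sigma$, at cost $C\sigma^2\rho$ we may take $h\sim\Nor(0,8\Sigma)$ and $\omega|h\sim P^n_{\ts+h}$, still independent of $\zeta'$. Then $\omega|v\sim\int P^n_{\ts+h}\,\mu_v(dh)$, where $\mu_v=\Law(h|v)$.

\emph{Step 3.} If $\zeta'$ had law $\Nor(0,2\Sigma)$, we would have $\mathrm{Var}(v)=\mathrm{Cov}(h,v)=4\Sigma$, and so $\mu_v=\Nor(v,4\Sigma)$. Couple $\zeta$ optimally with $G\sim\Nor(0,\Sigma)$. The chain rule and the joint convexity of $\kl$ give
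$$\E\,\kl\big(\mu_v,\Nor(v,4\Sigma)\big)\le\kl\big(\Law(\zeta'),\Nor(0,2\Sigma)\big)\le\tfrac12\E|\Sigma^{-1/2}(\zeta-G)|^2\le\frac{L\varepsilon^2}{2\sigma^2}.$$
By (F1), $\E\,\mathcal W_2^2(\mu_v,\Nor(v,4\Sigma))\le4L\varepsilon^2$. By (\ref{basic}), replacing $\mu_v$ with $\Nor(v,4\Sigma)$ in the conditional law of $\omega$ costs at most $C\sqrt n\,\varepsilon$.

\emph{Step 4.} Apply Lemma \ref{key} at $\theta=\ts+v$ with $4\Sigma$, and compare the marginal laws of $\omega$. At cost $C\sigma^2\rho$, we may take $\omega|v\sim P^n_{\ts+v}$.

So $\Law(x,z,\hat\theta)$ is within $C(\sigma^2\rho+\sqrt n\,\varepsilon)$ of a law under which $x$, given $(z,\hat\theta)$, has independent entries with densities $q_{\hat\theta}(\cdot|z_{[i]})$. To both laws adjoin $y\sim\Law(y|z)$ and the pseudo vectors, using the same kernel. By $H_0$, the first law becomes the true law of $(y,z,\hat\theta,\tilde x)$. The second has exchangeable columns given $(y,z,\hat\theta)$. The bound follows from (\ref{exch}).

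\emph{Step 5: localization.} Let $\chi$ be smooth with $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. The map $\psi(\theta)=\ts+\chi(L|\theta-\ts|)(\theta-\ts)$ sends $\R^d$ into $\mathcal B$. Its first two derivatives have operator norm at most $C$. The model $\tilde q_\theta=q_{\psi(\theta)}$ has
$$\tilde s_\theta=D\psi^Ts_\psi,\qquad\tr(M\tilde B_\theta)=\tr(D\psi\,M\,D\psi^TB_\psi)+a^Ts_\psi,$$
where $a=\sum_{j,k}M_{jk}\partial_j\partial_k\psi$ satisfies $|a|\le C\tr M\le Cd$. Together with $\E_\theta|s_\theta|^2\le Ld$, this shows that $\tilde q$ satisfies (A1) on $\R^d$ with a larger constant. So Steps 1--4 apply to the procedure run with $\tilde q$. It agrees with the original procedure unless $|\zeta|$ or $|v|$ exceeds $1/(2L)$. By (\ref{basic}), its error $v$ satisfies
$$\E|v|^2\le C\big\{\E|\zeta|^2+\sigma^4nd+\sigma^4n(n+d)\E|\zeta|^2+\sigma^2d\big\}\le C(\sigma^2d+\varepsilon^2).$$
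By Markov's inequality, the two procedures differ with probability at most $C(\sigma^2\rho+\sqrt n\,\varepsilon)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{up2}]
We may assume $N\ge\rho$, so $N\ge2$. Put $e=\hat\theta_1-\ts$ and $\tau=\|J-\FI^\star\|$. The event $\mathcal G=\{|e|\le1/(2L^2),\ \tau\le1/(2L)\}$ fails with probability at most $Cd/N$. Condition on the first $m_1$ unlabeled observations, and suppose that $\mathcal G$ holds. Let $\mu$ and $K$ be the mean and covariance of $s_{\hat\theta_1}$. By (A2), the eigenvalues of $J$ and $K$ lie in $[1/(2L),2L]$. We have
$$\hat\theta_0-\ts=J^{-1}(Je+\mu)+J^{-1}(\bar s-\mu).$$
The first term has norm at most $C(\tau|e|+|e|^2)$.

For the second, let $\xi=K^{-1/2}(s_{\hat\theta_1}-\mu)$. Then $\E(u^T\xi)^4\le C$ for unit $u$, so $\E|\xi|^4\le Cd^2$. By the Cauchy--Schwarz inequality $\|\E\,\xi\xi^T|\xi|^2\|\le Cd$, and so the Frobenius norm is at most $Cd^{3/2}$. By (F2), the second term is within $\mathcal W_2$ distance $Cd/N$ of $\Nor(0,J^{-1}KJ^{-1}/m_2)$. The distance from this law to $\Nor(0,\Sigma)$ is at most
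$$C\sqrt{d/N}\,\|K^{1/2}-J^{1/2}\|\le C\sqrt{d/N}\,\|K-J\|\le C\sqrt{d/N}\,(\tau+|e|).$$
Hence $\varepsilon\le C(\tau^2+|e|^2+d/N)$, and $\E[\varepsilon\,\mathbf 1_{\mathcal G}]\le Cd/N$ by (A2). Apply Theorem \ref{up1} conditionally, with $\sigma^2=2L/m_2$ and $4L^2$ in place of $L$, and average. The excess is at most $C(\rho+d\sqrt n+d)/N\le C\rho/N$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{low1}]
Give $\ts$ the prior $\Nor(0,I_d)$. By Theorem \ref{exact}(b), it suffices to bound the prior average of $\delta$ from below. Put $m=n+N$. By the Paley--Zygmund inequality, $\|z\|_F^2\ge nd/2$ with probability at least some $c_1>0$. By (F5), we can choose $C_1$ so that $\mathcal G=\{1+\|\mathbf Z\|^2\le C_1(m+d)\}$ has probability at least $1-c_1/2$.

(a) Given both samples and the auxiliary randomness, $\ts$ is Gaussian with covariance $\Gamma=(I+\mathbf Z^T\mathbf Z)^{-1}$. So $x^{(1)}-z\ts$ is conditionally Gaussian with covariance $I+z\Gamma z^T$ and some mean. On $\mathcal G$,
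$$z\Gamma z^T\succeq K:=\frac{zz^T}{C_1(m+d)} .$$
Let $D$ be the set where the density of $\Nor(0,I)$ is at least that of $\Nor(0,I+K)$. It is convex and symmetric, and depends only on $z$. By (F4), the conditional probability of $x^{(1)}-z\ts\in D$ is at most $\Nor(0,I+K)(D)$ on $\mathcal G$, and at most $\Nor(0,I)(D)$ always. On the other hand, $x-z\ts\sim\Nor(0,I)$ given $(z,\ts)$. By (F3), the prior average of $\delta(y,z)$ is therefore at least $\E[\mathbf 1_{\mathcal G}\min(1,\|K\|_F)]/100$.

Since $\|zz^T\|_F\ge\|z\|_F^2/\sqrt{\min(n,d)}$, we have $\|K\|_F\ge c\rho/(m+d)$ on an event in $\mathcal G$ of probability at least $c_1/2$. Finally, $m+d\le N+2\rho$ gives $\rho/(m+d)\ge\frac13\min(1,\rho/N)$.

(b) Now $\Law(x|y,z,\hat\theta)=\Nor(z\ts,I)$, so $\delta(y,z,\hat\theta)\ge c\,\E\min(1,|z(\hat\theta-\ts)|)$. Condition on everything that the estimator may use. The posterior of $\ts$ is Gaussian. By (F5), its covariance is at least $I/(C(N+d))$ on an event of probability at least $1/2$ that is independent of $z$. On this event, by (F4), $|z(\hat\theta-\ts)|$ is stochastically larger than $|zg|/\sqrt{C(N+d)}$, where $g\sim\Nor(0,I_d)$. By the Paley--Zygmund inequality, $|zg|^2\ge nd/4$ with probability at least $c$. The prior average of $\delta$ is thus at least $c\min(1,\sqrt{nd/(N+d)})\ge c'\min(1,\sqrt{nd/N})$.
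\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{low2}]
Put $m=n+N$. The assumptions force $d\to\infty$. Draw $\ts$ uniformly from the centered ball of radius $r=R\sqrt{d/m}\le R$, and put $e=\hat\theta-\ts$. The mutual information between $\ts$ and the data is at most $m\,\E\,\kl(P_{\ts},P_0)\le Cd$. A ball of radius $\eta r$ has prior mass at most $\eta^d$, so Fano's inequality gives $\PP(|e|\le\eta r)\le C/\log(1/\eta)$. Let $\eta\to0$ so slowly that $\eta^2n\sqrt d/m\to\infty$. Then, in probability,
\begin{equation}\label{far}
n|e|^2/\sqrt d\to\infty .
\end{equation}

Let $G$ be $zz^T$ with its diagonal set to zero, so that $\E\|G\|_F^2=n(n-1)d$. Put $a_i=A'(z_{[i]}^T\ts)$ and $T_k=-(x^{(k)}-a)^TG(x^{(k)}-a)$. Given $(z,\ts)$, the variable $T_0$ has mean zero and variance at most $C\|G\|_F^2$. So $T_0=O_p(n\sqrt d)$.

Write $x^{(1)}-a=\mu+\nu$ with $\mu_i=A'(z_{[i]}^T\hat\theta)-a_i$. Given the data, $\hat\theta$ and $\ts$, the entries of $\nu$ are independent and centered, with bounded variances. If $c_0$ is small, (\ref{rsc}) and (F5) show that, with probability tending to one,
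$$|z^T\mu|\ge cn|e|,\qquad|\mu|\le C\sqrt n\,|e|,\qquad\|G\|\le Cn,\qquad\max_i|z_{[i]}|^2\le\frac{c^2n}{2C^2}.$$
Then $\mu^TG\mu\ge|z^T\mu|^2-|\mu|^2\max_i|z_{[i]}|^2\ge c^2n^2|e|^2/2$. Also $\nu^TG\nu=O_p(n\sqrt d)$ and $\nu^TG\mu=O_p(n^{3/2}|e|)$. By (\ref{far}), these two terms and $T_0$ are all $o_p(n^2|e|^2)$. Hence $\PP(T_1\ge T_0)\to0$. By Markov's inequality, the test fails to reject with probability at most $(b/\lambda)\PP(T_1\ge T_0)$, and $b/\lambda\le2/\alpha$. The supremum over $\ts$ is at least the prior average.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ols}]
(a) The residual $x-z\hat\theta$ has law $\Nor(0,I-H)$ and is independent of $(y,\hat\theta)$. The vectors $x^{(k)}-z\hat\theta$ are i.i.d.\ $\Nor(0,I)$. Apply Theorem \ref{exact} and (F3). If $I-H$ is singular, then $\beta_H\equiv1$ and $\|H\|_F\ge1$, so the bounds still hold. This is the case when $N=0$, since $H$ is then a nonzero projection.

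(b) Let $h_j$ be the eigenvalues of $H$. Under $\Nor(0,I)$, the log-likelihood ratio of $\Nor(0,I-H)$ has the law of
$$-\tfrac12\sum_j\Big\{\log(1-h_j)+\frac{h_j}{1-h_j}\,g_j^2\Big\},\qquad g_j\text{ i.i.d.\ }\Nor(0,1).$$
By Lindeberg's theorem, this converges in distribution to $\Nor(-\kappa^2/4,\kappa^2/2)$. Le Cam's lemmas give $\beta_H(t)\to\Phi(\Phi^{-1}(t)+\kappa/\sqrt2)$, and the first claim follows by dominated convergence.

Now let $\hat\theta$ be any estimator. Give $\ts$ a centered isotropic Gaussian prior. Given the data and the auxiliary randomness, $e=z(\hat\theta-\ts)$ is Gaussian with a nonrandom covariance $K\preceq H$. Since $K\to H$ as the prior variance grows, we can choose the priors so that $\tr(HK)\to\kappa^2$. By (F4), $e^THe$ is stochastically larger than $g^TK^{1/2}HK^{1/2}g$ with $g\sim\Nor(0,I)$. The latter has mean $\tr(HK)$ and variance at most $2\|H\|^2\tr(HK)\to0$. So $e^THe\ge\kappa^2-o_p(1)$.

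Take $T_k=-(x^{(k)}-z\ts)^TH(x^{(k)}-z\ts)$. Write $x-z\ts=\nu_0$ and $x^{(k)}-z\ts=e+\nu_k$ for $k\ge1$. The vectors $\nu_0,\ldots,\nu_b$ are i.i.d.\ $\Nor(0,I)$, and $\nu_1,\ldots,\nu_b$ are independent of $e$. For $k\ge1$, the term $e^TH\nu_k$ has conditional variance at most $\|H\|\,e^THe$. Therefore
$$-T_0=\nu_0^TH\nu_0,\qquad-T_k\ge\nu_k^TH\nu_k+\kappa^2-o_p(1)\quad(k\ge1).$$
The variables $(\nu_k^TH\nu_k-\tr H)/(\sqrt2\,\kappa)$ converge jointly in distribution to i.i.d.\ standard normal variables $G_0,\ldots,G_b$. Let $G_{(\lambda)}$ be the $\lambda$th smallest of $G_1,\ldots,G_b$, which has the law of $\Phi^{-1}(U)$. The prior average of the rejection probability has limit inferior at least $\PP(G_0<G_{(\lambda)}+\kappa/\sqrt2)=\Psi(\kappa)$.
\end{proof}

\end{document}
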